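\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{thmm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem*{BZ}{Bounds for Bessel zeros}
\newtheorem*{VC}{Van der Corput's Lemma}
\newtheorem*{VL}{Vaaler's Lemma}
\newtheorem*{PR}{Polygon relations}
\newtheorem*{MT}{Mann's Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Eigenvalue counting statistics for the disc and balls]{Eigenvalue counting statistics for the circular billiard and for Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the remainder in the two-term Weyl law for the Dirichlet Laplacian on the unit ball of $\mathbb{R}^d$, $d\geq2$. After normalization it has a limiting distribution, whose density is an entire function and whose two tails lie between $\exp(-C\alpha^4)$ and $\exp(-c\alpha^4)$. For $d=2$ this proves the mode fluctuation conjecture of Aurich, Bolte and Steiner for the circular billiard. We also show that the number of eigenvalues in a slowly shrinking window is asymptotically Gaussian. The usual route to such results is the linear independence of the primitive periods. This fails for the ball, and we work instead with the structure of the linear relations between roots of unity.
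\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, notation and statement of results}

\subsection{Introduction}
Fix $d\geq2$, and let $N(x)$ be the number of Dirichlet eigenvalues of the unit ball of $\mathbb{R}^d$ that do not exceed $x^2$, counted with multiplicity. The remainder in the two-term Weyl law and its normalization are
\[
\mathcal{E}(x)=N(x)-\frac{x^d}{2^d\,\Gamma(d/2+1)^2}+\frac{x^{d-1}}{2(d-1)!},
\qquad
\Eh(x)=(d-2)!\,\frac{\mathcal{E}(x)}{x^{d-3/2}}.
\]
For the disc, Kuznetsov and Fedosov \cite{KF} and Colin de Verdi\`ere \cite{CdV} proved that $\mathcal{E}(x)\ll x^{2/3}$. See \cite{GMWW,GJWY} for smaller exponents and for $d\geq3$. In the other direction, Eswarathasan, Polterovich and Toth \cite{EPT} showed that $|\Eh(x)|\gg1$ on average.

Our subject is the distribution of the values of $\Eh(x)$. Aurich, Bolte and Steiner \cite{ABoS} conjectured that the normalized Weyl remainder of a bound, conservative, scaling system has an absolutely continuous limiting distribution, which is Gaussian for chaotic systems and non-Gaussian for integrable ones. The conjecture is formulated in detail in \cite[\S V]{ABaS}, where the circular billiard is examined numerically using $10^5$ eigenvalues. The model for the integrable case is the square torus.

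\begin{thmm}[Heath-Brown \cite{HB}; Bleher, Cheng, Dyson and Lebowitz \cite{BCDL}]
The function $x^{-1/2}\big(\#\{\mathbf{n}\in\mathbb{Z}^2:|\mathbf{n}|\leq x\}-\pi x^2\big)$ has a limiting distribution. Its density is entire, and its tails are of size $\exp(-|\alpha|^{4+o(1)})$.
\end{thmm}

There are results of the same kind for convex ovals \cite{Bl1,Bl2}, surfaces of revolution \cite{Bl3} and Liouville tori \cite{KMS}. In these works the information on the density comes from writing the limit as a sum of independent periodic functions. The required linear independence of the periods is either an arithmetic fact, as for square roots, or a genericity assumption. For the ball it is false.

\subsection{Periodic orbits in the ball}
A periodic billiard orbit with $q$ reflections and winding number $m$ has length
\[
\ell_{m,q}=2q\sin(\pi m/q),\qquad 0<m<q,
\]
and it is primitive when $(m,q)=1$. The primitive lengths satisfy relations such as
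\[
\ell_{1,9}+\ell_{2,9}=\ell_{4,9},\qquad 3\ell_{3,10}-3\ell_{1,10}=5\ell_{1,6}.
\]
In fact $\sum_{j\bmod p}\sin(\beta+2\pi j/p)=0$ for every $\beta$ and every prime $p$, so each primitive length takes part in infinitely many relations. A further difficulty is that the lengths accumulate at the positive multiples of $2\pi$.

Put $v(u)=1$ if $d=2$, and $v(u)=2\max(u,0)^{d-2}$ if $d\geq3$. We attach to each orbit an amplitude, and form the truncated sum over orbits:
\begin{equation}\label{amp}
\begin{split}
a_{m,q}&=(-1)^{dm}e^{i\pi(2q+1)/4}\,v\Big(\cos\frac{\pi m}{q}\Big)\Big(\frac{\sin(\pi m/q)}{\pi q^3}\Big)^{1/2},\\
F_Q(x)&=\im\sum_{0<m<q\leq Q}a_{m,q}\,e^{i\ell_{m,q}x}.
\end{split}
\end{equation}
As formal series, such sums go back to Balian and Bloch \cite{BB} and to Berry and Tabor \cite{BT}.

For $\omega>0$, the normalized remainder for the window $(x,x+\omega]$ is
\[
\Eh(x;\omega)=(d-2)!\,\frac{\mathcal{E}(x+\omega)-\mathcal{E}(x)}{x^{d-3/2}}.
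\]

\subsection{Statement of the main results}

\begin{thm}[Main Theorem]\label{T1}
For every $d\geq2$ there is a probability density $\mathcal{P}$ such that
\begin{equation}\label{law}
\lim_{X\to\infty}\frac1X\int_X^{2X}\mathcal{F}\big(\Eh(x)\big)\,dx=\int_{-\infty}^{\infty}\mathcal{F}(\alpha)\mathcal{P}(\alpha)\,d\alpha
\end{equation}
for all piecewise continuous $\mathcal{F}$ with $\mathcal{F}(\alpha)\ll1+\alpha^2$. It has the following properties.
\begin{itemize}
\item[\textnormal{\textbf{(A)}}] $\mathcal{P}$ extends to an entire function. For each $j\geq0$ there is $c_j>0$ such that $\mathcal{P}^{(j)}(\alpha)\ll_j\exp(-c_j\alpha^4)$ on the real line.
\item[\textnormal{\textbf{(B)}}] There are $C>c>0$ such that, for both signs and all large $\alpha$,
\[
\exp(-C\alpha^4)\leq\int_\alpha^\infty\mathcal{P}(\pm y)\,dy\leq\exp(-c\alpha^4).
\]
In particular, $\mathcal{P}$ is not Gaussian.
\item[\textnormal{\textbf{(C)}}] The mean is $0$, and the variance is
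\[
\sigma_d^2=\frac2\pi\sum_{0<m<q/2}\frac{\sin(\pi m/q)\cos^{2d-4}(\pi m/q)}{q^3}+\one_{d=2}\,\frac{35\,\zeta(3)}{576\,\pi}.
\]
\end{itemize}
\end{thm}

\begin{rem}
In \cite{ABaS} the average is taken over an interval of arbitrary fixed ratio, with a continuous weight. The proof of \eqref{law} applies unchanged to such averages, and gives the same limit.
\end{rem}

\begin{cor}\label{C1}
As $X\to\infty$,
\[
\int_0^X\mathcal{E}^2(x)\,dx\sim\frac{\sigma_d^2}{(2d-2)\,((d-2)!)^2}\,X^{2d-2}.
\]
\end{cor}

\subsubsection*{\textbf{The case of shrinking windows.}}
Bleher and Lebowitz \cite{BL} predicted that, for a generic integrable system, the fluctuations become Gaussian as the window shrinks. This happens for the ball too, in spite of the relations between its periods. Put
\[
\kappa_d=\frac4\pi\int_0^{\pi/2}\sin^2\beta\,\cos^{2d-4}\beta\,d\beta.
\]

\begin{thm}\label{T2}
Suppose that $\omega=\omega(X)\to0$ and that $\log(1/\omega)=o(\log\log X)$. Then $X^{-1}\int_X^{2X}\Eh^2(x;\omega)\,dx\sim\kappa_d\,\omega$, and for every real $t$
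\[
\lim_{X\to\infty}\frac1X\operatorname{meas}\Big\{X<x<2X:\ \Eh(x;\omega)<t\sqrt{\kappa_d\,\omega}\Big\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-\alpha^2/2}\,d\alpha.
\]
\end{thm}

\begin{rem}
We have $\kappa_2=1$. Thus for the disc the variance $x\omega$ of the count is twice its mean, in keeping with the double degeneracy of the non-radial modes.
\end{rem}

\begin{rem}
For the square torus, Hughes and Rudnick \cite{HR} proved a Gaussian law in the longer range $\omega=X^{-o(1)}$. Our range is shorter because the lower bound we use for a non-zero sum of roots of unity is exponentially small.
\end{rem}

\subsubsection*{\textbf{Proof outline.}}
In \S2.1 we prove that $F_Q$ approximates $\Eh$ in mean square. This transfers the problem to a random series on a compact group, which is introduced in \S2.2. There we also construct two kinds of independent sets of lengths. Random ones give the upper bound in (B), and a fixed one whose span contains no further length gives the lower bound. In \S2.3 we estimate the Laplace transform, the characteristic function, and the moments for a short window. For the characteristic function we find many flows on the group that move pairwise disjoint sets of orbits. The theorems are deduced in \S3.

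\subsubsection*{\textbf{Notation and conventions.}}
We write $e(t)=e^{2\pi it}$ and $\psi(t)=t-\lfloor t\rfloor-\frac12$. The letters $p$ and $P$ denote primes, and $\varphi$ is Euler's function. All constants may depend on $d$, and the positive constants $c,C$ may change from line to line. The parameter $X$ is large.

\section{Series expansion and moment estimates}

\subsection{A Vorono\"{\i}-type series expansion for $\Eh(x)$}

\begin{prop}\label{P1}
For $2\leq Q\leq X^{1/10}$ we have
\[
\frac1X\int_X^{3X}\big|\Eh(x)-F_Q(x)\big|^2dx\ll Q^{-1/7}.
\]
\end{prop}

Throughout this subsection $X\leq x\leq3X$. For $|u|\leq1$ and $|\nu|<x$ put
\[
g(u)=\frac{\sqrt{1-u^2}-u\arccos u}{\pi},\qquad f_\nu=xg(\nu/x)+\frac14,\qquad s_\nu=\sqrt{1-\nu^2/x^2}.
\]
Then $g(-u)=g(u)+u$ and $\partial_\nu^2f_\nu=(\pi xs_\nu)^{-1}$. Let $N_\nu(x)$ be the number of zeros of the Bessel function $J_\nu$ in $(0,x]$. We shall use three known results.

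\begin{BZ}[Filonov, Levitin, Polterovich and Sher {\cite[\S1.5]{FLPS}}]
For $0\leq\nu<x$,
\[
\Big\lfloor f_\nu-\frac{3x^2+2\nu^2}{24\pi(x^2-\nu^2)^{3/2}}\Big\rfloor\leq N_\nu(x)\leq\lfloor f_\nu\rfloor .
\]
\end{BZ}

\begin{VC}[see {\cite[Chapter 2]{Kr}}]
If $f\in C^2(I)$ is real and $|f''|\asymp\lambda\leq1$ on the interval $I$, then
\[
\sum_{n\in I}\psi(f(n))\ll|I|\lambda^{1/3}+\lambda^{-1/2}.
\]
\end{VC}

\begin{VL}[\cite{Va}]
For each integer $H\geq1$ there are real numbers $\tau_q=1+O(q/H)$ and $0\leq\tau_q^*\leq1$ such that, for all real $t$,
\[
\Big|\psi(t)+\im\sum_{q=1}^H\frac{\tau_q}{\pi q}e(qt)\Big|\leq\frac1{2H+2}+\re\sum_{q=1}^H\frac{\tau^*_q}{H+1}e(qt).
\]
\end{VL}

We first cut $v$ off smoothly. Set $\rho=X^{-1/9}$, and fix a smooth non-decreasing function $W$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
\[
w(u)=v(u)\,W\big(\sqrt{1-u^2}/\rho\big)\times\begin{cases}1,&d=2,\\ W(u/\rho),&d\geq3.\end{cases}
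\]
On $[0,\pi]$, the function $\vartheta\mapsto w(\cos\vartheta)$ vanishes where $\sin\vartheta\leq\rho$, and its $j$-th derivative is $O_j(\rho^{-j})$. Let $\tilde a_{m,q}$ be given by \eqref{amp} with $w$ in place of $v$. All sums over $\nu$ run over $\nu\in d/2+\mathbb{Z}$ with $|\nu|<x$.

\begin{lemma}\label{L1}
Uniformly for integers $q\geq1$,
\[
\sum_\nu w(\nu/x)\,e(qf_\nu)=\pi q\,x^{1/2}\sum_{0<m<q}\tilde a_{m,q}\,e^{i\ell_{m,q}x}+O(1).
\]
\end{lemma}

\begin{proof}
Apply Poisson summation and substitute $\nu=x\cos\vartheta$. The left side becomes $x\,e(q/4)\sum_{m\in\mathbb{Z}}(-1)^{dm}I_m$, where, with $\beta=\pi m/q$,
\[
I_m=\int_0^\pi w(\cos\vartheta)\sin\vartheta\;e^{2iqxh(\vartheta)}\,d\vartheta,\qquad h(\vartheta)=\sin\vartheta-(\vartheta-\beta)\cos\vartheta .
\]
Note that $h'(\vartheta)=(\vartheta-\beta)\sin\vartheta$. Split $I_m$ smoothly into a part with $|\vartheta-\beta|\geq\rho/8$ and a part with $|\vartheta-\beta|\leq\rho/4$.

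In the first part, each integration by parts gains a factor
\[
\ll\big(qx\rho^3(1+|\beta|)\big)^{-1}\ll X^{-2/3}(q+|m|)^{-1}.
\]
Two integrations show that these parts contribute $O(1)$ in total.

The second part vanishes unless $0<m<q$ and $\sin\beta\geq\rho/2$. In that case put $\vartheta=\beta+\rho y$. The phase becomes $\ell_{m,q}x+\Lambda k(y)$, where
\[
\Lambda=2qx\rho^2\sin\beta\gg qX^{2/3},\qquad k(0)=0,\qquad k'(y)=y\,\frac{\sin(\beta+\rho y)}{\sin\beta}.
\]
The last fraction lies in $[\frac12,\frac32]$ and has bounded derivatives. The amplitude is $\rho\sin\beta$ times a function with bounded derivatives. Stationary phase \cite[Theorem 7.7.5]{Ho} therefore evaluates this part as
\[
\Big(\frac{\pi\sin\beta}{qx}\Big)^{1/2}e^{i\ell_{m,q}x+i\pi/4}\big(w(\cos\beta)+O(\Lambda^{-1})\big).
\]
The main terms give the stated sum, and the errors contribute $O(1)$.
\end{proof}

The next lemma deals with the clustering of the lengths.

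\begin{lemma}\label{L2}
Let $1\leq M\leq X^{2/3}$, and let $z_{m,q}\ll q^{-3/2}$ be complex numbers. Then
\[
\frac1X\int_X^{3X}\Big|\sum_{M<q\leq2M}\ \sum_{0<m<q}z_{m,q}\,e^{i\ell_{m,q}x}\Big|^2dx\ll M^{-1/7}.
\]
\end{lemma}

\begin{proof}
We may assume that $M$ is large and, since $\ell_{m,q}=\ell_{q-m,q}$, that only terms with $m\leq q/2$ occur. Majorize the indicator of $[X,3X]$ by a multiple of a translated Fej\'er kernel with frequencies in $[-1/X,1/X]$. The left side is then $O(M^{-3}\mathcal{N})$, where $\mathcal{N}$ counts the pairs $(m,q),(m',q')$ with $|\ell_{m,q}-\ell_{m',q'}|\leq1/X$. We must show that $\mathcal{N}\ll M^{20/7}$.

For $m+1\leq q/2$ we have
\[
\ell_{m+1,q}-\ell_{m,q}=4q\cos\frac{\pi(2m+1)}{2q}\,\sin\frac{\pi}{2q}\geq\frac4q .
\]
Hence each $(m',q')$ belongs to $O(M)$ pairs. There are $O(M^{13/7})$ choices of $(m',q')$ with $\tan(\pi m'/q')\notin[M^{-1/7},M^{1/7}]$, and they contribute $O(M^{20/7})$.

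To count the other pairs, fix $\ell=\ell_{m,q}$ and put $\beta(t)=\arcsin(\ell/2t)$ and $f(t)=t\beta(t)/\pi$. For a partner $(m',q')$ we have $|\sin(\pi m'/q')-\ell/2q'|\leq(MX)^{-1}$, while the sine and the cosine of $\pi m'/q'$ are both $\gg M^{-1/7}$. It follows that $\beta(q')$ is defined, and that
\[
\tfrac12M^{-1/7}\leq\tan\beta(q')\leq2M^{1/7},\qquad |m'-f(q')|\leq CM^{1/7}/X<1/M .
\]
Now $f''(t)=\tan^3\beta(t)/(\pi t)$ is monotone. So the possible $q'$ lie in $O(\log M)$ intervals, on each of which $f''\asymp\lambda$ for some $M^{-10/7}\ll\lambda\ll M^{-4/7}$. For a given $q'$, the number of possible $m'$ is at most
\[
2/M+\psi(f(q')-1/M)-\psi(f(q')+1/M).
\]
By van der Corput's Lemma, $(m,q)$ has $O(M^{17/21}\log M)=O(M^{6/7})$ such partners. Summing over $(m,q)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The eigenvalues are the squares of the positive zeros of $J_\nu$, for $\nu\in d/2-1+\mathbb{Z}_{\geq0}$, and $N_\nu(x)=0$ for $\nu\geq x$. If $d=2$, the multiplicity is $1$ for $\nu=0$ and $2$ otherwise. If $d\geq3$, it is a polynomial in $\nu$ with leading term $2\nu^{d-2}/(d-2)!$ and no term of degree $d-3$. In both cases
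\[
N(x)=\frac{x^{d-2}}{(d-2)!}\Big(\sum_\nu v(\nu/x)N_{|\nu|}(x)+O(1)\Big).
\]
Write $N_{|\nu|}(x)=f_{|\nu|}-\frac12+r_\nu$. The function $t\mapsto v(t/x)\,xg(|t|/x)$, extended by zero, is continuous and its derivative has total variation $O(1)$. Euler--Maclaurin summation gives
\[
\sum_\nu v(\nu/x)\big(f_{|\nu|}-\tfrac12\big)=x^2\int_{-1}^1v(u)g(|u|)\,du-\frac{x}{2(d-1)}+O(1).
\]

Negative $\nu$ matter only when $d=2$, and then $f_\nu-f_{|\nu|}$ is an integer. Hence, for the $\nu$ that matter, the bounds for Bessel zeros imply
\begin{equation}\label{sand}
-\psi(f_\nu-\epsilon)-\epsilon\leq r_\nu\leq-\psi(f_\nu)\qquad\text{whenever }\epsilon\geq(Xs_\nu^3)^{-1}.
\end{equation}
When $s_\nu\leq X^{-1/3}$ we have $0\leq N_{|\nu|}(x)\leq f_{|\nu|}\ll1$. Thus $r_\nu\ll1$ in all cases. The coefficient of $x^d$ found above must then be the one in Weyl's law, and so
\[
\Eh(x)=x^{-1/2}\sum_\nu v(\nu/x)\,r_\nu+O(X^{-1/2}).
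\]

We next replace $v$ by $w$. The difference $v-w$ is non-negative and has bounded variation. The terms with $s_\nu\leq2X^{-1/3}$ contribute $O(X^{1/3})$ to the sum. For $X^{-1/3}\leq s\leq\rho$, the range $s<s_\nu\leq2s$ consists of two intervals of length $O(Xs^2)$, on which $\partial_\nu^2f_\nu\asymp(Xs)^{-1}$. By \eqref{sand} with $\epsilon=(Xs^3)^{-1}$, van der Corput's Lemma and partial summation, this range contributes
\[
\ll s^{-1}+X^{2/3}s^{5/3}+(Xs)^{1/2}.
\]
The sum over dyadic $s$ is $O(X^{13/27})$. For $d\geq3$ there is also the range $0\leq\nu\leq2\rho x$, where $v-w$ has size and variation $O(\rho)$. The same argument bounds its contribution by $O(\rho(X^{2/3}\rho+X^{1/2}))=O(X^{4/9})$.

On the support of $w$ we may take $\epsilon=\epsilon_0:=X^{-2/3}$ in \eqref{sand}. Writing
\[
T_\epsilon(x)=-x^{-1/2}\sum_\nu w(\nu/x)\psi(f_\nu-\epsilon),
\]
we obtain
\begin{equation}\label{sand2}
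T_{\epsilon_0}(x)-CX^{-1/54}\leq\Eh(x)\leq T_0(x)+CX^{-1/54}.
\end{equation}
Let $\epsilon\in\{0,\epsilon_0\}$ and $H=\lfloor X^{2/3}\rfloor$. Vaaler's Lemma and Lemma \ref{L1} give $|T_\epsilon-F_Q|\leq|\Sigma_1|+|\Sigma_2|+O(X^{-1/6})$, where
\begin{align*}
\Sigma_1&=\sum_{0<m<q\leq H}\big(\tau_q\,e(-q\epsilon)\,\tilde a_{m,q}-\one_{q\leq Q}\,a_{m,q}\big)e^{i\ell_{m,q}x},\\
\Sigma_2&=\sum_{0<m<q\leq H}\frac{\pi q\,\tau_q^*}{H+1}\,e(-q\epsilon)\,\tilde a_{m,q}\,e^{i\ell_{m,q}x}.
\end{align*}
For $q\leq X^{1/10}$ we have $\tilde a_{m,q}=a_{m,q}$, because a non-zero value of $\sin(\pi m/q)$ or $\cos(\pi m/q)$ has modulus at least $1/q\geq2\rho$. The coefficients of both sums are therefore $\ll q^{-3/2}(q/H+\one_{q>Q})$. Splitting dyadically and using Lemma \ref{L2}, we find that both sums have root mean square $\ll H^{-1/14}+Q^{-1/14}$. The proposition now follows from \eqref{sand2}.
\end{proof}

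\subsection{Linear relations between the lengths}
Let $\mathbb{G}$ be the compact dual group of the $\Q$-span of the lengths, the span being given the discrete topology. We write $\E$ for integration against the Haar probability measure on $\mathbb{G}$. If $\lambda_1,\lambda_2,\ldots$ in this span are linearly independent over $\Q$, then the variables $\chi(\lambda_j)$, for $\chi\in\mathbb{G}$, are independent and uniform on the unit circle.

We index the primitive orbits by the reduced fractions $\gamma=m/n\in(0,\frac12]$, and write $n=n_\gamma$ and $\ell_\gamma=\ell_{m,n}$. Let $b_{\gamma,r}$ be the sum of $a_{m',rn}$ over the set of $m'\in\{rm,\,r(n-m)\}$. For $\gamma<\frac12$,
\begin{equation}\label{bsize}
|b_{\gamma,r}|=2\pi^{-1/2}(rn_\gamma)^{-3/2}(\sin\pi\gamma)^{1/2}(\cos\pi\gamma)^{d-2},
\end{equation}
while $|b_{1/2,r}|=\one_{d=2}\,\pi^{-1/2}(2r)^{-3/2}$. Define
\begin{equation}\label{Zdef}
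Z_\gamma(\chi)=\im\sum_{r\geq1}b_{\gamma,r}\,\chi(\ell_\gamma)^r,\qquad\text{so that}\qquad\E Z_\gamma=0,\quad Z_\gamma\ll n_\gamma^{-3/2}.
\end{equation}

\begin{lemma}\label{L3}
If $\gamma\neq\gamma'$ and $\ell_\gamma/\ell_{\gamma'}\in\Q$, then $\{\gamma,\gamma'\}=\{\frac16,\frac12\}$.
\end{lemma}

\begin{proof}
The number $2\sin\pi\gamma$ equals $1-e(\gamma)$ times a root of unity. Its $p$-adic valuation is therefore $1/\varphi(n_\gamma)$ if $n_\gamma$ is a power of $p$, and $0$ otherwise. Two such valuations can differ by a non-zero integer only if $p=2$ and one of the denominators is $2$. The rational number $\sin\pi\gamma/\sin\pi\gamma'\neq1$ is thus $2^{\pm1}$, and one of $\gamma,\gamma'$ is $\frac12$. The other must be $\frac16$.
\end{proof}

Apart from this one pair, the $Z_\gamma$ are orthogonal. Hence $Z=\sum_\gamma Z_\gamma$ converges in $L^2(\mathbb{G})$. We also regard $F_Q$ as a function on $\mathbb{G}$, by replacing $e^{i\ell x}$ with $\chi(\ell)$. Then $F_Q\to Z$ in $L^2(\mathbb{G})$.

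Let $\U$ be the group of all roots of unity, and let $\U(p)$ be the subgroup of elements of $p$-power order. Each $\zeta\in\U$ factors uniquely as $\prod_p\zeta_p$ with $\zeta_p\in\U(p)$. A \emph{$p$-gon} is a coset in $\U$ of the group of $p$-th roots of unity. The sets $[\gamma]=\{\pm e^{\pm i\pi\gamma}\}$ partition $\U\setminus\{\pm1\}$. If $\zeta\in[\gamma]$, then $n_\gamma$ is the order of $\zeta^2$, and
\begin{equation}\label{chord}
i\ell_\gamma=\pm n_\gamma(\zeta-\bar\zeta).
\end{equation}

\begin{PR}[de Bruijn \cite{dB}, Schoenberg \cite{Sc}]
Every $\Q$-linear relation between roots of unity is a linear combination of the relations $\sum_{\zeta\in\Gamma}\zeta=0$, where $\Gamma$ is a $p$-gon for some prime $p$.
\end{PR}

Call a function $\phi:\U\to\mathbb{C}$ \emph{balanced} if it sums to zero over every $p$-gon, for every $p$. By the statement above, a balanced function extends to a $\Q$-linear map on $\Q(\U)$, which we denote by the same letter.

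\begin{lemma}\label{L4}
For each odd $p$, let $B_p\subset\U(p)$ be a set that contains no whole $p$-gon. Let $\mathcal{B}$ be the set of $\gamma$ such that $\zeta_p\in B_p$ for all $\zeta\in[\gamma]$ and all odd $p$. Then the lengths $\ell_\gamma$, $\gamma\in\mathcal{B}$, are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Fix $\gamma\in\mathcal{B}$ and $\eta\in[\gamma]$. Put $\eta_2'=-\eta_2$. For odd $p$, choose $\eta_p'\notin B_p$ on the $p$-gon through $\eta_p$. The function
\[
\phi(\zeta)=\prod_p\big(\one_{\zeta_p=\eta_p}-\one_{\zeta_p=\eta_p'}\big)
\]
is well defined, since almost all factors equal $1$, and it is balanced. Among the roots with $\zeta_p\in B_p$ for all odd $p$, it is non-zero only at $\pm\eta$, where it equals $\pm1$. By \eqref{chord}, $\phi(i\ell_\gamma)\neq0$, whereas $\phi(i\ell_{\gamma'})=0$ for every other $\gamma'\in\mathcal{B}$.
\end{proof}

The next lemma averages over independent sets, in the spirit of the use of large independent subsets in \cite{Pi}.

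\begin{lemma}\label{L5}
For $k\geq2$ and $Q\geq1$ we have $\big\|\sum_{n_\gamma>Q}Z_\gamma\big\|_{L^k(\mathbb{G})}\ll(k/Q)^{1/2}$.
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to treat a finite subsum. For each odd $p$, form $B_p$ by deleting one vertex from each $p$-gon in $\U(p)$. The vertices are chosen independently and uniformly, except that for $p\geq5$ the vertex $1$ is never chosen. Let $\mathcal{B}$ be as in Lemma \ref{L4}. The probability $\pi_\gamma$ that $\gamma\in\mathcal{B}$ satisfies
\[
\pi_\gamma\geq\frac13\prod_{p\mid n_\gamma,\ p\geq5}\Big(1-\frac2{p-1}\Big)\gg\Big(\frac{\varphi(n_\gamma)}{n_\gamma}\Big)^2 .
\]
Our sum is the average over $\mathcal{B}$ of $\sum_{\gamma\in\mathcal{B}}Z_\gamma/\pi_\gamma$. For fixed $\mathcal{B}$ the summands are independent. By \eqref{Zdef} and Hoeffding's inequality, their sum has $L^k$ norm
\[
\ll k^{1/2}\Big(\sum_{\gamma\in\mathcal{B}}n_\gamma^{-3}\pi_\gamma^{-2}\Big)^{1/2}.
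\]
Averaging over $\mathcal{B}$ with the inequalities of Minkowski and Cauchy--Schwarz, we obtain the bound
\[
k^{1/2}\Big(\sum_{n_\gamma>Q}\frac1{n_\gamma^3\pi_\gamma}\Big)^{1/2}\ll k^{1/2}\Big(\sum_{n>Q}\frac1{n\varphi(n)}\Big)^{1/2}\ll\Big(\frac kQ\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L6}
There is a set $\mathcal{S}$ of primitive orbits with the following properties.
\begin{itemize}
\item[\textnormal{\textbf{(i)}}] The lengths $\ell_\gamma$, $\gamma\in\mathcal{S}$, are linearly independent over $\Q$.
\item[\textnormal{\textbf{(ii)}}] Their $\Q$-span contains no $\ell_\gamma$ with $\gamma\notin\mathcal{S}$.
\item[\textnormal{\textbf{(iii)}}] For large $Q$ there are $\gg Q^2$ elements $\gamma\in\mathcal{S}$ with $Q<n_\gamma\leq2Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D_2=\{\pm1\}$ and $D_3=\{1\}$. For $p\geq5$, let $D_p$ consist of the $p$-th roots of unity other than $e(\pm1/p)$ and $e(\pm2/p)$. The set
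\[
D=\{\zeta\in\U:\zeta_p\in D_p\text{ for all }p\}
\]
is stable under negation and conjugation. Take $\mathcal{S}=\{\gamma:[\gamma]\subset D\}$. Then (i) follows from Lemma \ref{L4}.

For (ii), let $\zeta\notin D$. By \eqref{chord}, it suffices to show that $\zeta-\bar\zeta$ is not in the span of $D$. Let $p$ be the least prime with $\zeta_p\notin D_p$, and write $\zeta=\zeta_p\eta$. The $p$-gon through $\zeta_p$ has a second vertex $\xi\notin D_p$. We can and do take $\xi\neq\bar\zeta_p$, unless $\zeta_p$ has order $3$ or $4$. The function
\[
\phi(z)=\big(\one_{z_p=\zeta_p}-\one_{z_p=\xi}\big)\,z/z_p\qquad(z\in\U)
\]
is balanced and vanishes on $D$. If $\xi\neq\bar\zeta_p$, then $\phi(\zeta-\bar\zeta)=\eta\neq0$. In the two exceptional cases $\phi(\zeta-\bar\zeta)=\eta+\bar\eta$. This is also non-zero, because the choice of $p$ forces $\eta_2=\pm1$, and so $\eta\neq\pm i$.

For (iii), let $n>1$ be squarefree and coprime to $6$. There are $\frac n2\prod_{p\mid n}(1-5/p)$ elements $\gamma\in\mathcal{S}$ with $n_\gamma=n$. The multiplicative function equal to $\prod_{p\mid n}(1-5/p)$ on such $n$, and to $0$ on all other $n>1$, has a positive mean value. This gives (iii).
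\end{proof}

\subsection{Moment estimates}
We begin with the exponential moments of $Z$.

\begin{prop}\label{P2}
For real $t$ with $|t|$ large, $\log\E\,e^{tZ}\asymp|t|^{4/3}$.
\end{prop}

\begin{proof}
Put $Q=|t|^{2/3}$. By \eqref{Zdef}, the terms with $n_\gamma\leq Q$ contribute $O(Q^{1/2})$ to $Z$. Lemma \ref{L5} says that the rest is sub-Gaussian with variance parameter $O(1/Q)$. Hence
\[
\log\E\,e^{tZ}\ll|t|Q^{1/2}+t^2/Q\ll|t|^{4/3}.
\]

For the lower bound, let $\mathcal{S}'$ be the set of $\gamma\in\mathcal{S}$ with $Q<n_\gamma\leq2Q$ and $\delta\leq\gamma\leq\frac12-\delta$. The last condition excludes $O(\delta Q^2+Q)$ fractions, so $|\mathcal{S}'|\gg Q^2$ for a small fixed $\delta>0$. By Lemma \ref{L6}, the span of $\{\ell_\gamma:\gamma\in\mathcal{S}'\}$ contains no $\ell_{\gamma}$ with $\gamma\notin\mathcal{S}'$. Averaging over the annihilator of this span therefore sends $Z$ to $\sum_{\gamma\in\mathcal{S}'}Z_\gamma$, which is a sum of independent variables. Jensen's inequality gives
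\[
\E\,e^{tZ}\geq\prod_{\gamma\in\mathcal{S}'}\E\,e^{tZ_\gamma}.
\]
By \eqref{bsize} and \eqref{Zdef}, each $tZ_\gamma$ here is $O(1)$, with mean $0$ and variance $\gg1$. Each factor is thus at least $1+c$, and there are $\gg|t|^{4/3}$ factors.
\end{proof}

Jensen's inequality is not available for the characteristic function. Here we must keep track of all the orbits that move when a given one does.

\begin{prop}\label{P3}
For real $t$ with $|t|$ large, $|\E\,e^{itZ}|\leq\exp\big(-c|t|^{4/3}/\log|t|\big)$.
\end{prop}

\begin{proof}
Put $Q=C_0|t|^{2/3}$, where $C_0$ is a large constant. For each prime $P\in(Q,2Q]$, consider the roots $u=e(b/P)$ with $P/8\leq b\leq P/6$, and set
\[
\phi_u(\zeta)=\one_{\zeta_P=u}\prod_{p\neq P}\big(\one_{\zeta_p=1}-\one_{\zeta_p=e(1/p)}\big).
\]
The support of $\phi_u$ consists of the roots
\begin{equation}\label{supp}
\pm u\prod_{p\mid k}e(1/p),\qquad k\text{ squarefree and coprime to }2P.
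\end{equation}
Suppose that $[\gamma]$ contains the root \eqref{supp}, so that $n_\gamma=Pk$. For every $\zeta\in[\gamma]$, the prime $P$ is the only $p$ with $\zeta_p\notin\{1,e(\pm1/p)\}$, and $\zeta_P\in\{u,\bar u\}$. All the chosen roots $u$ lie in the upper half-plane. Consequently $[\gamma]$ meets the support of only one $\phi_u$, and it does so in a single pair $\pm\zeta$.

For each $P$, group the chosen roots into disjoint triples $T=(u_1,u_2,u_3)$, discarding at most two. This gives $\gg Q^2/\log Q$ triples in all. The function
\[
\phi_T=\phi_{u_1}+2\phi_{u_2}-3\phi_{u_3}
\]
is balanced and integer-valued. For real $\theta$ it defines an element of $\mathbb{G}$, namely
\[
\chi_{T,\theta}(\lambda)=\exp\big(i\theta\,\phi_T(i\lambda)/P\big).
\]
By \eqref{chord}, $\chi_{T,\theta}(\ell_\gamma)=e^{\pm ijk\theta}$ if $[\gamma]$ contains the root \eqref{supp} with $u=u_j$. For all other $\gamma$ we have $\chi_{T,\theta}(\ell_\gamma)=1$. Different triples therefore move disjoint sets of orbits.

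Let $Z^{(M)}=\sum_{n_\gamma\leq M}Z_\gamma$ with $M\geq2Q$, and fix $\chi\in\mathbb{G}$. Then
\[
Z^{(M)}\Big(\chi\prod_T\chi_{T,\theta_T}\Big)=h_0+\sum_Th_T(\theta_T),
\]
where $h_0$ depends only on $\chi$. Each $h_T$ is real and $2\pi$-periodic, has mean zero, and satisfies
\[
h_T\ll\sum_k(Pk)^{-3/2}\ll Q^{-3/2}.
\]
The frequencies of $h_T$ are the integers $\pm rjk$. The frequency $1$ arises only from $r=j=k=1$, that is, from the orbit with $u_1\in[\gamma]$. This orbit has $n_\gamma=P$ and $\frac14\leq\gamma\leq\frac13$. By \eqref{bsize}, the mean square $V_T$ of $h_T$ is $\gg Q^{-3}$, uniformly in $\chi$ and $M$.

Choose $C_0$ so that $|th_T|\leq1$. Taylor's formula gives
\[
\Big|\frac1{2\pi}\int_0^{2\pi}e^{ith_T(\theta)}\,d\theta\Big|\leq1-\tfrac13t^2V_T\leq1-c .
\]
Haar measure is translation invariant, so we may average independently over all the $\theta_T$ before integrating over $\chi$. This gives $|\E\,e^{itZ^{(M)}}|\leq\exp(-cQ^2/\log Q)$. Now let $M\to\infty$.
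\end{proof}

We turn to short windows. The coefficients of $F_Q(x+\omega)-F_Q(x)$ are the numbers
\[
c_{\gamma,r}=b_{\gamma,r}\big(e^{ir\ell_\gamma\omega}-1\big)\ll(rn_\gamma)^{-3/2}\min(1,rn_\gamma\omega)
\]
with $rn_\gamma\leq Q$. For a large fixed $K$, let $\mathcal{R}_K$ be the set of $(\gamma,r)$ with $r\leq K$ and $1/K<n_\gamma\omega\leq K$. Put
\[
Y_K(\chi)=\im\sum_{(\gamma,r)\in\mathcal{R}_K}c_{\gamma,r}\,\chi(r\ell_\gamma),\qquad S_K^2=\E\,Y_K^2 .
\]

\begin{prop}\label{P4}
As $\omega\to0$,
\begin{equation}\label{trunc}
\sum_{(\gamma,r)\notin\mathcal{R}_K}|c_{\gamma,r}|^2\ll\frac{\omega\log K}{K},\qquad S_K^2=\omega\Big(\kappa_d+O\Big(\frac{\log K}K\Big)+o(1)\Big).
\end{equation}
Every moment of $Y_K/S_K$ tends to the corresponding moment of the standard Gaussian.
\end{prop}

The proof uses the following description of short relations.

\begin{MT}[\cite{Ma}]
Suppose that a combination of $j$ distinct roots of unity with non-zero rational coefficients vanishes, and that no non-empty proper subsum vanishes. Then the order of the quotient of any two of these roots divides $\prod_{p\leq j}p$.
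\end{MT}

\begin{proof}[Proof of Proposition \ref{P4}]
There are at most $n$ fractions with denominator $n$. For each $r$ this gives $\sum_\gamma|c_{\gamma,r}|^2\ll\omega r^{-2}$, so the terms with $r>K$ contribute $O(\omega/K)$. The same bound holds for the terms with $n_\gamma\omega>K$. Those with $r\leq K$ and $n_\gamma\omega\leq1/K$ contribute $\ll\sum_{r\leq K}\omega/(rK)$. This proves the first estimate in \eqref{trunc}.

The orbit $\gamma=\frac12$ contributes $o(\omega)$ to the full sum. With $\beta=\pi m/q$, formula \eqref{bsize} therefore gives
\[
\frac12\sum_{\gamma,r}|c_{\gamma,r}|^2=\frac8\pi\sum_{0<m<q/2}\frac{\sin\beta\,\cos^{2d-4}\beta\,\sin^2(q\omega\sin\beta)}{q^3}+o(\omega).
\]
After division by $\omega$, this is a Riemann sum in the variables $\beta$ and $y=q\omega$, dominated by a multiple of $\min(1,y^{-2})$. Its limit is
\[
\frac8{\pi^2}\int_0^{\pi/2}\sin\beta\,\cos^{2d-4}\beta\int_0^\infty\frac{\sin^2(y\sin\beta)}{y^2}\,dy\,d\beta=\kappa_d .
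\]
For small $\omega$ the frequencies of $Y_K$ are distinct, by Lemma \ref{L3}. The formula for $S_K^2$ follows.

Now fix $k\geq2$, and put $\Pi=\prod_{p\leq2k}p$. Call $\gamma$ and $\gamma'$ equivalent if $(\zeta/\zeta')^\Pi=1$ for some $\zeta\in[\gamma]$ and $\zeta'\in[\gamma']$. This is an equivalence relation, and its classes have $O_k(1)$ elements. Write $Y_K=\sum_{\mathcal{C}}Y_{\mathcal{C}}$, with one term for each class. There are $O_K(\omega^{-2})$ non-zero terms, and each is $O_{k,K}(\omega^{3/2})$.

By \eqref{chord}, an integer relation between at most $k$ lengths is a relation between at most $2k$ roots of unity. Collect equal roots, and split the relation into minimal vanishing subsums. By Mann's Theorem, each subsum involves only one class. The part of the relation that belongs to any given class therefore vanishes by itself. Hence
\[
\E\prod_{\mathcal{C}}Y_{\mathcal{C}}^{k_{\mathcal{C}}}=\prod_{\mathcal{C}}\E\,Y_{\mathcal{C}}^{k_{\mathcal{C}}}\qquad\text{whenever }\sum_{\mathcal{C}}k_{\mathcal{C}}\leq k .
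\]
So the first $k$ cumulants of $Y_K$ are the sums of those of the $Y_{\mathcal{C}}$. For $3\leq j\leq k$, the $j$-th cumulant is $O_{k,K}(\omega^{3j/2-2})=o(S_K^j)$. This proves the last assertion.
\end{proof}

\section{Proof of the main results and the corollary}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\lambda\neq0$, the mean of $e^{i\lambda x}$ over $[X,2X]$ tends to $0$. Hence, for fixed $Q$, the moments of the bounded function $F_Q(x)$ on $[X,2X]$ tend to those of $F_Q$ on $\mathbb{G}$, and so does its distribution. Let $Q\to\infty$, using Proposition \ref{P1} and the convergence $F_Q\to Z$ in $L^2(\mathbb{G})$. We find that $\Eh(x)$ converges in distribution to $Z$, and that its second moment tends to $\E Z^2$.

By Proposition \ref{P3}, $Z$ has the density
\[
\mathcal{P}(\alpha)=\frac1{2\pi}\int_{-\infty}^\infty e^{-it\alpha}\,\E\,e^{itZ}\,dt .
\]
This function is entire, and each of its derivatives is bounded on the real line. Convergence of the second moments makes $\Eh^2(x)$ uniformly integrable as $X\to\infty$. Since the limit has no atoms, \eqref{law} follows for the stated class of $\mathcal{F}$.

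We pass from Proposition \ref{P2} to the tails in the usual way (compare \cite{MO}). For large $t>0$, Markov's inequality gives
\[
\mathbb{P}(\pm Z>\alpha)\leq\exp(-t\alpha+Ct^{4/3}).
\]
Taking $t$ to be a small multiple of $\alpha^3$ gives the upper bound in (B). The Paley--Zygmund inequality gives
\[
\mathbb{P}\big(e^{\pm tZ}\geq\tfrac12\E\,e^{\pm tZ}\big)\geq\frac{(\E\,e^{\pm tZ})^2}{4\,\E\,e^{\pm2tZ}}\geq\exp(-Ct^{4/3}).
\]
On this event $\pm Z\geq ct^{1/3}$. Taking $t$ to be a large multiple of $\alpha^3$ gives the lower bound in (B).

Let $G(y)=\mathbb{P}(\pm Z>y)$. The Landau--Kolmogorov inequality on the half-line $[\alpha,\infty)$ gives
\[
|\mathcal{P}^{(j)}(\pm\alpha)|=|G^{(j+1)}(\alpha)|\ll_jG(\alpha)^{1/(j+2)}\,\|G^{(j+2)}\|_\infty^{(j+1)/(j+2)} .
\]
Together with (B), this completes the proof of (A).

Finally, $\E Z=0$. We have $\ell_{1/2}=4$ and $\ell_{1/6}=6$, so Lemma \ref{L3} gives
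\[
\E Z^2=\frac12\sum_{\gamma,r}|b_{\gamma,r}|^2+\sum_{j\geq1}\re\big(b_{1/2,\,3j}\,\overline{b_{1/6,\,2j}}\big).
\]
By \eqref{bsize}, the terms of the first sum with $\gamma<\frac12$ give the series in (C). The remaining terms vanish for $d\geq3$. For $d=2$ they add up to
\[
\sum_{r\geq1}\frac1{16\pi r^3}+\sum_{j\geq1}\frac{(-1)^j}{432\pi j^3}=\frac{35\,\zeta(3)}{576\,\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $\mathcal{F}(\alpha)=\alpha^2$ in \eqref{law} and sum over dyadic intervals. This gives $\int_1^X\Eh^2(x)\,dx\sim\sigma_d^2X$. Now integrate by parts against $x^{2d-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $Q=\omega^{-14}$, so that $Q=(\log X)^{o(1)}$. We have
\[
\Eh(x;\omega)=\big(1+O(1/X)\big)\Eh(x+\omega)-\Eh(x).
\]
Proposition \ref{P1} therefore gives
\begin{equation}\label{win}
\frac1X\int_X^{2X}\big|\Eh(x;\omega)-F_Q(x+\omega)+F_Q(x)\big|^2dx\ll\omega^2 .
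\end{equation}

As in \cite{HR}, we compare moments by Liouville's argument. Fix $k$, and let $\lambda\neq0$ be a sum of $k$ terms $\pm\ell_{m,q}$ with $q\leq Q$. Then $\lambda$ is an algebraic integer of degree at most $(2Q)^k$, and its conjugates have modulus at most $2kQ$. Hence
\[
|\lambda|\geq(2kQ)^{-(2Q)^k}\geq X^{-1/2}.
\]
Let $A$ be any trigonometric polynomial with bounded coefficients and with frequencies among these $\pm\ell_{m,q}$, regarded both on $\mathbb{R}$ and on $\mathbb{G}$. It follows that
\begin{equation}\label{liou}
\frac1X\int_X^{2X}A(x)^k\,dx=\E\,A^k+O_k\big(Q^{2k}X^{-1/2}\big).
\end{equation}
The error is smaller than every fixed power of $\omega$.

Fix a large $K$. The frequencies of $Y_K$ have $rn_\gamma\leq K^2/\omega\leq Q$. By \eqref{liou} and Proposition \ref{P4}, the variable $Y_K(x)/S_K$, with $x$ uniform on $[X,2X]$, tends to the standard Gaussian in moments and hence in distribution. By \eqref{win}, \eqref{trunc}, Lemma \ref{L3} and the case $k=2$ of \eqref{liou},
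\[
\limsup_{X\to\infty}\frac1{\omega X}\int_X^{2X}\big|\Eh(x;\omega)-Y_K(x)\big|^2dx\ll\frac{\log K}K .
\]
Let $K\to\infty$ and use the formula for $S_K^2$ in \eqref{trunc}. Both assertions of the theorem follow.
\end{proof}

\end{document}
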